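\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\e}{\varepsilon}

\title{A short construction of real-time combings\\
for nilpotent and polycyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gilman, Holt and Rees found boundedly asynchronous real-time combings for
the finitely generated class 2 nilpotent groups which are relatively free,
or have cyclic commutator subgroup, or have at most three generators, and
for the unitriangular groups over $\Z$. The length functions are bounded by
polynomials whose degree is the class. They also embedded every
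polycyclic-by-finite group in a group with a boundedly asynchronous
real-time combing.

This article derives these results from one elementary construction, in
which paths given by dilations are rounded to integer points. It needs no
combinatorics of words and no induction on split extensions. It also covers
every finitely generated nilpotent group of class 2.
\end{abstract}

\noindent AMS subject classifications: 20F10, 20F18, 20F65, secondary: 68Q45

\section{Introduction}

Our purpose is to give a short proof of the combing and embedding theorems
of Gilman, Holt and Rees \cite{GHR}.

A combing of a group is a choice of words for its elements such that
neighbouring elements are reached along nearby paths in the Cayley graph.
For a nilpotent group which is not virtually abelian, these words cannot
form a regular language \cite{ECHLPT}. Following work of Bridson and Gilman
on 3-manifold groups \cite{BG}, it was asked in \cite{GHR} whether they can
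form a real-time language; see \cite{Rees} for a survey. The answer was
shown there to be yes for class 2 groups with cyclic commutator subgroup
(such as the Heisenberg groups) or with at most three generators, for free
nilpotent groups of class 2, and for the unitriangular groups $U_d(\Z)$. The
combings are boundedly asynchronous, with length function of degree at most
the class. It was also shown that every polycyclic-by-finite group embeds in
a group with a boundedly asynchronous real-time combing, whose length
function is polynomially bounded in the nilpotent-by-finite case.

We prove all of these statements, with the same bounds on asynchronicity
and length, as Corollary~\ref{unitri} and Theorems~\ref{class2}
and~\ref{embed}. Two of them come out stronger. The class 2 result holds for
all finitely generated groups of that class, including the 4-generator
example left undecided in \cite[Section 6]{GHR}. And a group which is
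virtually of class $c$ embeds in a group whose combing has length function
of degree at most $c$. We do not decide whether every finitely generated
nilpotent group itself has such a combing.

The proof in \cite{GHR}, which is the only earlier one we know, rests on the
real-time recognition of a particular language $L_n$ of nearly straight
paths in $\Z^n$. That step uses a recursive description of these words from
\cite{BG}, their palindromic structure, and a machine designed around both.
The groups are then built up by Bridson's theorem on split extensions
\cite{Bridson} and several closure properties, with a separate decomposition
for each family of class 2 groups. We neither use nor reprove these
auxiliary results. Instead, each of our words begins with a closed path
which announces the destination and leaves the machine time to compute the
rest of the word. So we need only \emph{write} combing words in linear time
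(Section~\ref{pad}). For straight lines this comes down to one division with
remainder (Section~\ref{lines}), and the groups we need are then all combed
by the same formula (Section~\ref{graded}).

Several of the ideas are borrowed. Combing a nilpotent group along
dilations is due to Gromov \cite[Chapter 5]{Gromov} and Pittet
\cite{Pittet}; their approach is mentioned in \cite{GHR} as one whose
complexity had not been studied. Crossing the acting group of a split
extension first, and then following a path which is natural under the
action, is Bridson's idea \cite{Bridson}. Padding is a standard device of
complexity theory. It is applied to combings in
\cite[Proposition 2.1]{GHR}, but with no control of length or
asynchronicity. The use of triangular groups and wreath products for the
embedding is also taken from \cite{GHR}. What we add is that dilation paths
can be spelt in linear time, so that padding loses neither kind of control.

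\section{Definitions and conventions}

We use the definitions of \cite{GHR}. Let $X$ be a finite, inverse closed
generating set of a group $G$. A word $w$ over $X$, of length $l(w)$, defines
a unit speed path $w(t)$ from $1$ in the Cayley graph, which is constant for
$t\geq l(w)$. A set $L$ of words mapping onto $G$ is a \emph{boundedly
asynchronous combing} if there is a constant $K$ with the following property.
Whenever $v,w\in L$ end at distance at most $1$ apart, some differentiable
$\phi:\R\to\R$ with $1/K\leq\phi'\leq K$ maps $[0,l(v)+1]$ onto $[0,l(w)+1]$
and keeps $v(t)$ within $K$ of $w(\phi(t))$ for all $t\geq0$. The
\emph{length function} $f(k)$ is the greatest length of a word of $L$ ending
within distance $k$ of $1$. We say that $L$ has \emph{degree $c$} if
$f(k)=O(k^c)$ for $k\geq1$.

Turing machines are deterministic and have finitely many tapes. A language
is \emph{real-time} if it is accepted by a machine which reads one input
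letter at each move and halts at the end of the input. For brevity, we call
a combing \emph{good} if it is boundedly asynchronous, is real-time, and has
exactly one word for each group element. All our good combings will be
obtained over an arbitrary $X$.

We use two elementary facts about machines. Counting to $n$ in binary takes
time $O(n)$. Arithmetic operations, including taking integer parts, on
fractions with $O(\log n)$ digits take time polynomial in $\log n$.

Implied constants may depend on the groups, the generating sets and the
constants in a hypothesis, but not on the particular element or on $n$.
Integer parts of vectors, and bounds on vectors, are taken coordinatewise.
If $u$ is a word whose letters lie in a group and $0\leq t\leq1$, then $u[t]$
denotes the product of the first $\fl{t\,l(u)}$ letters of $u$.

\section{Writing straight lines in $\Z^d$}
\label{lines}

The obvious way to draw a line in $n$ steps is to round $n$ of its points,
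but the arithmetic then takes more than linear time. We use the familiar
device of working in base $\sqrt n$.

\begin{lemma}
\label{line}
Let $n$ be a power of $4$, and let $p\in\Z^d$ with $p=O(n)$. From $n$ and $p$
a machine can write, in time $O(n)$, a word $u$ of $n$ letters, each a bounded
vector in $\Z^d$, such that $u[1]=p$ and $u[t]=tp+O(1)$ for $0\leq t\leq1$.
\end{lemma}

\begin{proof}
Put $m=\sqrt n$ and write $p=mq+r$ with $q=\fl{p/m}$, so that $q,r=O(m)$.
The $2m$ bounded vectors
\[
q_j=\fl{jq/m}-\fl{(j-1)q/m},\qquad r_j=\fl{jr/m}-\fl{(j-1)r/m}
\qquad(1\leq j\leq m)
\]
are found with $O(m)$ arithmetic operations, and so in time $O(n)$. Store
each as a single letter. Now copy out the word $q_1\cdots q_m$ a total of $m$
times, adding $r_i$ to the last letter of the $i$-th copy. This takes time
$O(n)$, and the letters written have sum $mq+r=p$. For $0\leq i,j<m$, the
first $im+j$ of them have sum $iq+\fl{ir/m}+\fl{jq/m}$, which is within
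$O(1)$ of
\[
(im+j)p/n=iq+ir/m+jq/m+jr/m^2. \qedhere
\]
\end{proof}

\section{From linear time to real time}
\label{pad}

The next result deals at once with recognition, change of generators and
finite index.

\begin{proposition}
\label{padding}
Let $H$ have finite index in $G$, and give the elements of $H$ coordinates by
means of a bijection $H\to\Z^d$. Let $S\subseteq H$ be finite. Suppose that
each $h\in H$ is represented by a word $u_h$ over $S$, of length
$\ell(h)\geq1$, and that
\begin{description}
\item[(a)] the coordinates of $h$ are $O(\ell(h))$, and a machine computes
$u_h$ from their binary expansions in time $O(\ell(h))$;
\item[(b)] if $h^{-1}h'$ is confined to a finite set, then
$\ell(h')=O(\ell(h))$, and the elements $u_h[t]^{-1}u_{h'}[t]$,
$0\leq t\leq1$, are confined to a finite set.
\end{description}
Then $G$ has a good combing over any finite inverse closed generating set
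$X$. It has degree $c$ if $\ell(h)=O(k^c)$ whenever $h$ is a product of at
most $k$ elements of $S$, $k\geq1$.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite, so that $X$ contains distinct letters
$x,y$. Put $\alpha=xx^{-1}$ and $\beta=yy^{-1}$. Define the \emph{code} of $h$
to be
\[
z_h=\alpha^{k_1}\beta\,\alpha^{k_2}\beta\cdots\alpha^{k_d}\beta,
\]
where $k_i\geq0$ is the position of the $i$-th coordinate of $h$ in the list
$0,-1,1,-2,2,\ldots$. Every word of this shape is the code of exactly one
element. Let $v_h$ be obtained from $u_h$ by replacing each letter of $S$ by
a fixed nonempty word over $X$ which represents it.

By (a), there is a machine $M$ which, given $z_h$, writes $v_h$ on a tape,
marks its last letter and returns to its first letter, in a number $T(h)$ of
moves with $\ell(h)\leq T(h)=O(\ell(h))$. Let $\tau$ range over fixed words
for a right transversal of $H$ in $G$, one of them empty, and put
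\[
L=\{\,z_h\,\alpha^{T(h)}\,v_h\,\tau\,\}.
\]
This contains exactly one word for each element $h\tau$ of $G$.

A real-time machine recognises $L$ as follows. It reads and stores blocks
$\alpha$ and $\beta$ until it has seen $d$ blocks $\beta$. It then runs $M$ on
the stored code, reading one block $\alpha$ for each move. When $M$ halts, it
compares the next input letters with $v_h$. Finally it checks that what
remains is one of the finitely many words $\tau$. Any other input is
rejected.

For the word $w\in L$ representing $h\tau$, define a piecewise linear
homeomorphism $\theta_w:[-1,2]\to[0,l(w)+1]$ by three rules:
\begin{itemize}
\item $[-1,0]$ goes linearly to the interval occupied by $z_h\alpha^{T(h)}$;
\item the $j$-th of $\ell(h)$ equal parts of $[0,1]$ goes linearly to the
interval occupied by the replacement of the $j$-th letter of $u_h$;
\item $[1,2]$ goes linearly to the remaining interval, of length $l(\tau)+1$.
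\end{itemize}
On these three ranges, $w(\theta_w(t))$ is within $O(1)$ of $1$, $u_h[t]$ and
$h$ respectively. The slopes are within a constant factor of $\ell(h)$,
$\ell(h)$ and $1$ respectively.

If $w'\in L$ represents a neighbour $h'\tau'$ of $h\tau$, then $h^{-1}h'$ lies
in the finite symmetric set $F=H\cap\bigcup_{\tau,\tau'}\tau X\tau'^{-1}$.
So, by (b), $\phi=\theta_{w'}\circ\theta_w^{-1}$ has slopes between two
positive constants and keeps $w(t)$ within $O(1)$ of $w'(\phi(t))$. Prolong
its first and last segments to define it on $\R$, and round off its corners,
changing no value by more than $1$ and keeping the bounds on the slope. This
shows that $L$ is a boundedly asynchronous combing.

Finally, if $h\tau$ is a product of $k$ letters of $X$, then $h$ is a product
of $k$ elements of $F$, and so of $O(k)$ elements of $S$. Since
$l(w)=O(\ell(h))$, the statement about the degree follows.
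\end{proof}

\section{Combing groups defined by graded rings}
\label{graded}

By a \emph{graded ring of depth $c\geq1$} we mean an associative ring
$J=J_1\oplus\cdots\oplus J_c$, without identity, in which each $J_i$ is a free
abelian group of finite rank and $J_iJ_j\subseteq J_{i+j}$. Here $J_i=0$ for
$i>c$. The expressions $1+x$ with $x\in J$ form a group $1+J$, in which
$(1+x)^{-1}=1-x+\cdots+(-x)^c$.

\begin{theorem}
\label{main}
Let $J$ be a graded ring of depth $c$, and let $A=\Z^r$ act on $J$ by ring
automorphisms preserving each $J_i$. Then any group containing
$H=A\ltimes(1+J)$ with finite index has a good combing. If $A$ is trivial,
the combing has degree $c$.
\end{theorem}

We first describe some continuous paths, and then turn them into words.

\subsection{Dilations}

Put $N=1+J$ and $N_\R=1+J\otimes\R$, and fix a basis of each $J_i$. An
element $ag$ of $A\ltimes N_\R$ is given the coordinates of $a$ together with
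those of $g-1$, so that $H$ is the set of integer points. An element is
\emph{bounded} if its coordinates are $O(1)$. By continuity, products and
inverses of bounded elements are bounded. We write $h\approx h'$ if
$h^{-1}h'$ is bounded. This relation is symmetric, is preserved by left
multiplication, and may be chained a bounded number of times.

Any $g\in N_\R$ can be \emph{rounded} to an element $\rho(g)\in N$. For
$i=1,\ldots,c$ in turn, multiply on the left by $1-\fl{x_i}$, where $x_i$ is
the current component of degree $i$. This brings the coordinates of degree
$i$ into $[0,1)$ and leaves those of lower degree alone. The final result is
$\rho(g)^{-1}g$ for some $\rho(g)\in N$. Thus $\rho(g)\approx g$, with equality
if $g\in N$, and $\rho(g)$ is found with $O(1)$ arithmetic operations.

For $t\in\R$, the \emph{dilation}
\[
\delta_t(1+x_1+\cdots+x_c)=1+tx_1+\cdots+t^cx_c\qquad(x_i\in J_i\otimes\R)
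\]
is an endomorphism of $N_\R$ which commutes with the action of $A$, and
$\delta_s\delta_t=\delta_{st}$. As $t$ goes from $0$ to $1$, the point
$\delta_t(g)$ travels from $1$ to $g$. Note that
\begin{equation}
\label{central}
(1+p)(1+x)=1+p+x=(1+x)(1+p)\qquad(p\in J_c\otimes\R,\ x\in J\otimes\R).
\end{equation}
The next lemma says that short arcs of the path $\delta_t(g)$ are close to
straight lines in these central directions.

\begin{lemma}
\label{arc}
Let $g\in N$ and $n\geq1$ be such that $\delta_{1/n}(g)$ is bounded. Let
$\e=n^{1-c}$ and $0\leq s\leq1$, and let $p\in J_c$ be the integer part of the
degree $c$ component of $\delta_s(g)^{-1}\delta_{s+\e}(g)$. Then $p=O(n)$ and
\[
\delta_{s+\lambda\e}(g)\approx\delta_s(g)(1+\lambda p)\qquad(0\leq\lambda\leq1).
\]
\end{lemma}

\begin{proof}
Put $y=\delta_{1/n}(g)$. Then $\delta_s(y)^{-1}\delta_{s+\eta}(y)$ is a
polynomial in $\eta$ of degree at most $c$, with constant term $1$ and bounded
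coefficients. Setting $\eta=\lambda\e$ and applying $\delta_n$, we get
\[
\delta_s(g)^{-1}\delta_{s+\lambda\e}(g)
=1+\sum_{i,j=1}^c n^{\,i-j(c-1)}\lambda^jb_{ij},
\]
where the $b_{ij}\in J_i\otimes\R$ are bounded and independent of $\lambda$.
The exponent of $n$ is $1$ for $(i,j)=(c,1)$, and is otherwise at most $0$
(if $j\geq2$, then $c\geq2$ and the exponent is at most $2-c$). So the right
hand side is $1+\lambda nb_{c1}+O(1)$. Taking $\lambda=1$ gives
$p=nb_{c1}+O(1)$, and the lemma follows from (\ref{central}).
\end{proof}

\subsection{The combing words}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $h=ag$ with $a\in A$ and $g\in N$. Let $n=n(h)$ be the least of
$4,16,64,\ldots$ for which all the coordinates of $a/n$ and of
$\delta_{1/n}(g)$ lie in $[-1,1]$. We construct a word $u_h$ for $h$ of length
$\ell(h)=2n^c$, whose letters are bounded elements of $H$, such that
\begin{equation}
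\label{track}
u_h[t/2]\approx\fl{ta},\qquad u_h[(1+t)/2]\approx a\,\delta_t(g)
\qquad(0\leq t\leq1).
\end{equation}
The letters then lie in a finite set $S$, and we shall apply
Proposition~\ref{padding}.

The first half of $u_h$ is the word of length $n^c$ for $a$ given by
Lemma~\ref{line}. The second half consists of $n^{c-1}$ blocks of $n$ letters,
one for each $s=0,\e,2\e,\ldots,1-\e$, where $\e=n^{1-c}$. Write
$\gamma_s=\rho(\delta_s(g))$. To form the block for $s$, take $p$ from
Lemma~\ref{arc}, and let $p_1\cdots p_n$ be the word for $p$ in $J_c$ given by
Lemma~\ref{line}. The letters of the block are
\[
1+p_1,\ \ldots,\ 1+p_{n-1},\ (1+p_n)e,
\qquad\text{where } e=(1+p)^{-1}\gamma_s^{-1}\gamma_{s+\e}\in N.
\]
Their product is $\gamma_s^{-1}\gamma_{s+\e}$. Since $\gamma_0=1$ and
$\gamma_1=g$, the word $u_h$ represents $h$. By (\ref{central}) and the two
lemmas,
\[
\gamma_s\,(1+p_1)\cdots(1+p_{\fl{\lambda n}})
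\approx\delta_s(g)(1+\lambda p)\approx\delta_{s+\lambda\e}(g)
\qquad(0\leq\lambda\leq1).
\]
For $\lambda=1$ this shows that $e$ is bounded, and for $\lambda<1$ it gives
(\ref{track}).

We check condition (a). The coordinates of $h$ are at most $n^c$ in absolute
value, and $n$ is found by $O(\log n)$ trials. The first half of $u_h$ is
written in time $O(n^c)$. Each block needs $O(1)$ arithmetic operations on
fractions with $O(\log n)$ digits, and one use of Lemma~\ref{line}, so it is
written in time $O(n)$. The total time is $O(n^c)$.

For (b), let $h'=hby$, where $b\in A$ and $y\in N$ are bounded. Then
$h'=a'g'$, with $a'=ab$ and $g'=b^{-1}gby$. Hence $\fl{ta'}\approx\fl{ta}$ and
\[
a'\,\delta_t(g')=a\,\delta_t(g)\cdot b\,\delta_t(y)\approx a\,\delta_t(g)
\qquad(0\leq t\leq1).
\]
So $u_{h'}[t]\approx u_h[t]$ for all $t$, by (\ref{track}). Also $a'/n$ and
$\delta_{1/n}(g')=b^{-1}\delta_{1/n}(g)\,b\,\delta_{1/n}(y)$ are bounded, so
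that $n(h')=O(n)$ and $\ell(h')=O(\ell(h))$.

Finally, let $A$ be trivial, and let $h=(1+y_1)\cdots(1+y_k)$ with bounded
factors. When this product is expanded, only the terms involving at most $i$
of the $y_j$ contribute in degree $i$. So the component of degree $i$ is
$O(k^i)$. It follows that $n(h)=O(k)$ and $\ell(h)=O(k^c)$.
\end{proof}

\begin{corollary}
\label{unitri}
For $d\geq2$, the group $U_d(\Z)$ has a good combing of degree $d-1$.
\end{corollary}

\begin{proof}
It is $1+J$, where $J_i$ consists of the integer matrices supported on the
$i$-th superdiagonal.
\end{proof}

\section{Nilpotent groups of class 2}

We recall that a finitely generated nilpotent group has a torsion-free
subgroup of finite index, and that all its subgroups are finitely generated
\cite[Chapter 1]{Segal}.

\begin{theorem}
\label{class2}
Every finitely generated nilpotent group of class 2 has a good combing of
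degree 2.
\end{theorem}

\begin{proof}
Let $H$ be a torsion-free subgroup of finite index, and let $Z$ be its
centre, written additively. The identity $[g^k,h]=[g,h]^k$ shows that the
abelian group $H/Z$ is torsion-free. Lift a basis of it to
$a_1,\ldots,a_m\in H$. Each element of $H$ is uniquely of the form
$a_1^{v_1}\cdots a_m^{v_m}z$ with $v\in\Z^m$ and $z\in Z$, and in these
coordinates
\[
(v,z)(v',z')=(v+v',\,z+z'+B(v,v')),\qquad
B(v,v')=\sum_{i>j}v_iv'_j\,[a_i,a_j].
\]
Put $J_1=\Z^m$ and $J_2=Z$. Multiply elements of $J_1$ by the bilinear map
$B$, and let all other products be zero. All triple products vanish, so
$J=J_1\oplus J_2$ is a graded ring of depth 2. The map $(v,z)\mapsto1+v+z$ is
an isomorphism from $H$ to $1+J$, and Theorem~\ref{main} applies.
\end{proof}

\section{Embedding polycyclic-by-finite groups}

As in \cite{GHR}, the groups are first made triangular by classical results.
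We use the following three.
\begin{enumerate}
\item Every polycyclic group embeds in some $GL_d(\Z)$ (Auslander
\cite{Auslander}, Swan \cite{Swan}).
\item A soluble group of matrices over an algebraically closed field has a
subgroup of finite index which is conjugate to a group of upper triangular
matrices (Mal'cev \cite{Malcev}).
\item Let $P$ be a finitely generated torsion-free nilpotent group of class
at most $c$, and let $I$ be the augmentation ideal of $\Q P$. Then
$\Q P/I^{c+1}$ is finite dimensional, and $P$ acts faithfully on it by
multiplication (Jennings \cite{Jennings}; see also \cite[Section 7]{Hall}).
\end{enumerate}

\begin{theorem}
\label{embed}
Every polycyclic-by-finite group $G$ embeds in a group with a good combing.
If $G$ has a subgroup of finite index which is nilpotent of class at most
$c$, where $c\geq1$, then the combing can be taken to have degree $c$.
\end{theorem}

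\begin{proof}
It is enough to embed a subgroup $G_0$, of finite index $m$ in $G$, in a
group $T$ which contains some $A\ltimes(1+J)$ with finite index; in the
second case $A$ must be trivial and $J$ of depth $c$. For then the action on
cosets embeds $G$ in the wreath product $T\wr S_m$. This contains
$A^m\ltimes(1+J^{\oplus m})$ with finite index, so Theorem~\ref{main} applies
to it.

In general, (1) and (2) let us take $G_0$ to be a finitely generated group of
upper triangular $d\times d$ matrices with algebraic entries. These entries
lie in a number field, with ring of integers $\mathcal O$, say. The diagonal
entries are eigenvalues of elements of $GL_d(\Z)$, and so are units of
$\mathcal O$. Conjugation by $\mathrm{diag}(q,q^2,\ldots,q^d)$ multiplies the
$(i,j)$ entry by $q^{j-i}$, and for a suitable positive integer $q$ this
clears the denominators of the generators. Hence $G_0$ embeds in
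$T=D\ltimes(1+J)$, where $D=(\mathcal O^\times)^d$ is the diagonal group and
$J$ is the ring of strictly upper triangular matrices over $\mathcal O$,
graded by superdiagonals. The group $D$ preserves the grading. By Dirichlet's
unit theorem it is finitely generated, so it has a subgroup $A\cong\Z^r$ of
finite index.

In the second case, take $G_0$ torsion-free and nilpotent of class at most
$c$, and apply (3). In a basis adapted to the powers of $I$, the elements of
$G_0$ are block upper triangular, with $c+1$ identity blocks on the diagonal.
Thus $G_0\leq1+J\otimes\Q$, where $J_i$ consists of the integer matrices
supported on the $i$-th block superdiagonal, and $J$ has depth $c$. For a
suitable positive integer $q$, the injective homomorphism $\delta_q$ carries
the generators of $G_0$, and hence all of $G_0$, into $T=1+J$.
\end{proof}

\end{document}
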